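\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Languages of affine interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the natural codings of affine interval exchange transformations, with or without flips, by an order condition and the convergence of finitely many series. This proves a conjecture of Ferenczi, Hubert and Zamboni. For each such language we determine all the possible slopes. We also show that the criterion these authors proposed for grouped codings is sufficient but not necessary: there is an aperiodic grouped coding of an affine interval exchange transformation which is not the natural coding of any.
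\end{abstract}
\maketitle

The problem of describing the languages which code interval exchange transformations goes back to Rauzy \cite{rau}. For standard transformations, answers were given in \cite{fz} and \cite{bc}. Ferenczi, Hubert and Zamboni \cite{fhz} then proved that an {\em order condition} characterizes the natural codings of generalized interval exchange transformations, and that adding recurrence characterizes those of standard ones. Strictly between these two classes lie the natural codings of affine interval exchange transformations, and the larger class of their {\em grouped codings}, where the slope may change inside a coding interval.

These two intermediate classes are tied to the wandering intervals studied in \cite{lev,cg,co,bhm,mmy}. The best criterion we know of is Theorem 20 of \cite{fhz} (we use the numbering of the arXiv version). It says that, under an order condition, the convergence of certain series of exponentials of Birkhoff sums is necessary for a natural coding, and sufficient for a grouped coding. Corollary 21 there gives a natural coding if, in addition, every word of the language occurs in a non-recurrent sequence. Conjecture 1 and Questions 2 to 4 of \cite{fhz} ask what happens in general. We prove the following, flips being allowed.
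\begin{itemize}
\item By Theorem \ref{main}, the convergence of the series is necessary and sufficient for a natural coding, which is Conjecture 1. Moreover, it can be tested on each minimal component separately.
\item Theorem \ref{slopes} gives all the slopes with which a given language can be realized. This answers Question 4, for any number of intervals.
\item By Theorem \ref{grouped}, to get a grouped coding one may ignore the series attached to ultimately periodic half-orbits. This is the ``if'' part of Question 3.
\item By Theorem \ref{counter}, some aperiodic unflipped grouped coding is not a natural coding. This answers Question 2, and disproves the ``only if'' part of Question 3.
\end{itemize}

The difficulty in the conjecture is that the slopes which make the series converge may be impossible on other parts of the system, which share letters with the non-recurrent sequences. We correct them by a locally constant function, and come back to a function of one letter by a cohomological lemma. The counter-example is a self-similar extension of a rotation. The examples of \cite{cg,co,bhm} rely on an expanding eigenvalue of the renormalization. In ours, two additional break points make Birkhoff sums drift at logarithmic speed along a Jordan block for the eigenvalue $1$.

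\section{Languages}
\subsection{Usual definitions}
A {\em language} $L$ on a finite alphabet $\A$ is a set of words which contains the letters, is closed under taking factors, and in which each word extends on both sides. It is {\em aperiodic} if it does not contain all the powers of a nonempty word. For $w\in L$, let $A(w)$, resp. $D(w)$, be the set of letters $e$ with $ew\in L$, resp. $we\in L$. The word $w$ is {\em left special} if $\#A(w)>1$. The {\em extension graph} of $w$ is the bipartite graph on $A(w)\sqcup D(w)$ with set of edges $E(w)=\{(a,b):awb\in L\}$.

Let $X_L\subset\A^\Z$ be the set of sequences whose factors are in $L$, let $S$ be the shift, and let $[w]$ be the set of $x\in X_L$ with $x_0\cdots x_{|w|-1}=w$. We write $\omega(x)$ and $\alpha(x)$ for the forward and backward limit sets of $x$. The sequence $x$ is {\em recurrent} if it belongs to both.

For a continuous $f:X_L\to\R$, put $f^{(n)}=\sum_{0\le j<n}f\circ S^j$ if $n\ge0$, $f^{(n)}=-\sum_{n\le j<0}f\circ S^j$ if $n<0$, and
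$$\Sigma^+(f,z)=\sum_{n>0}\exp f^{(n)}(z),\qquad \Sigma^-(f,z)=\sum_{n<0}\exp f^{(n)}(z).$$
Two functions are {\em cohomologous} if they differ by $g\circ S-g$ with $g$ continuous. The convergence of either series is unaffected by shifting $z$, or by replacing $f$ with a cohomologous function. A vector $\theta\in\R^\A$ is identified with the function $x\mapsto\theta_{x_0}$, and is extended additively to words.

\subsection{Languages with order conditions}
\begin{definition}[\cite{fhz}]
Let $\F\subset\A$, and let $<_A$, $<_D$ be total orders on $\A$. Let $<_{D,w}$ be $<_D$ if the number of occurrences in $w$ of letters of $\F$ is even, and the reverse order otherwise. The language $L$ satisfies the {\em $\F$-flipped order condition} for these orders if, whenever $awb$ and $a'wb'$ are in $L$ with $a\ne a'$ and $b\ne b'$, we have $a<_Aa'$ if and only if $b<_{D,w}b'$.
\end{definition}

In the rest of this section $L$ satisfies such a condition. Thus $E(w)$ is a chain for the product of the orders $\le_A$ and $\le_{D,w}$. It follows that {\em every extension graph is a forest}: if $(a,b)$ were the largest edge of a cycle, its two neighbours $(a,b')$ and $(a',b)$ would not be comparable.

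The next lemma adapts an argument given for minimal dendric subshifts by Berth\'e and Cecchi Bernales \cite[Lemma 3.3]{bcb}. We need it without minimality and for disconnected extension graphs.

\begin{lemma}\label{cohom}
Every locally constant $f:X_L\to\R$ is cohomologous to some $\theta\in\R^\A$.
\end{lemma}
\noindent{\bf Proof}\\
As $f$ is cohomologous to $f\circ S^k$, we may assume that it depends only on $x_0\cdots x_{n+1}$ for some $n\ge0$. On a forest, any function of the edges can be written as the sum of the values of a function of the vertices at the two ends: choose the value at one vertex of each tree and propagate. Doing this in the extension graph of each word $w$ of length $n$, we get $f(awb)=f_1(aw)+f_2(wb)$. So $f=f_1+f_2\circ S$ is cohomologous to $f_1+f_2$, which depends only on $x_0\cdots x_n$. We conclude by induction. \qed\\

The following description of $X_L$ is essentially contained in \cite[Sections 3 and 4]{fhz}; see also \cite{dp} for return words. We prove it in the form we shall use.

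\begin{lemma}\label{struct}
The set $X_L$ has finitely many minimal subsets, and all the sets $\omega(x)$, $\alpha(x)$ are minimal. The recurrent sequences are the points of the minimal subsets. The other sequences are isolated in $X_L$ and form finitely many orbits.
\end{lemma}
\noindent{\bf Proof}\\
Let $M_1,\dots,M_k$ be distinct minimal sets, carrying invariant probabilities $\nu_1,\dots,\nu_k$. Lemma \ref{cohom}, applied to indicators of clopen sets separating them, gives $\theta^i\in\R^\A$ with $\int\theta^i\,d\nu_j=\delta_{ij}$. Hence $k\le\#\A$.

The left special words form a tree under extension to the right. As extension graphs are forests,
$$\sum_{b\in D(w)}(\#A(wb)-1)=\#E(w)-\#D(w)\le\#A(w)-1.$$
So $\#A(w)$ never increases along this tree, and drops at each branching. The tree is therefore a finite union of paths. Fix a nonempty $w\in L$. Each of these paths contains at most one word in which $w$ occurs only as a suffix. Hence the words of $L$ in which $w$ occurs only as a suffix form, under extension to the left, a tree with finitely many branchings. Using also the symmetric argument, we get:
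\begin{itemize}
\item[$(*)$] in the sequences of $X_L$, there are finitely many possibilities for the word between two consecutive occurrences of $w$, for the infinite past of a first occurrence, and for the infinite future of a last occurrence.
\end{itemize}
In particular, gaps between consecutive occurrences of $w$ are bounded. So if $w$ occurs in one point of $\omega(x)$, it occurs in all of them, and $\omega(x)$ is minimal. The same holds for $\alpha(x)$, and the description of the recurrent sequences follows.

Let $L'$ be the language of the union of the minimal sets, and let $w\in L\setminus L'$. Then $w$ occurs finitely often in each sequence of $X_L$. By compactness and the bound on gaps, the number of its occurrences is uniformly bounded. By $(*)$, the cylinder $[w]$ is finite, so its points are isolated.

Each non-recurrent sequence contains a word of $L\setminus L'$ whose proper factors are all in $L'$. It remains to see that there are finitely many such words. Each is a letter, or a word $avb$ with $av,vb\in L'$. In the second case the extension graph of $v$ in $L'$ is disconnected, as otherwise the edge $(a,b)$ would close a cycle in $E(v)$. Let $p(n)$ be the number of words of length $n$ in $L'$, and $c(v)$ the number of components of the extension graph of $v$ in $L'$. Counting edges and vertices of forests gives
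$$p(n+2)-2p(n+1)+p(n)=\sum_{v\in L',\,|v|=n}(1-c(v)).$$
As $p(n+1)-p(n)\ge0$ for all $n$, only finitely many $v$ have $c(v)>1$. \qed

\begin{definition}
The minimal subsets of $X_L$ are the {\em components} of $L$. A component is {\em attracting} if it is $\omega(z)$ for some non-recurrent $z$, and {\em repelling} if it is $\alpha(z)$ for some non-recurrent $z$. It is {\em mixed} if it is both, and {\em isolated} if it is neither.
\end{definition}

By Lemma \ref{struct}, an isolated component is open in $X_L$.

\section{Affine interval exchange transformations}
\subsection{Codings and conformal measures}
An {\em $\F$-flipped generalized interval exchange transformation} $T$ is defined on disjoint nonempty open intervals $I_e$, $e\in\A$, whose closures cover $[0,1]$. It is continuous and strictly monotone on each $I_e$, decreasing exactly when $e\in\F$, and the $TI_e$ are disjoint intervals whose closures cover $[0,1]$. The positions of the $I_e$ and of the $TI_e$ define orders $<_D$ and $<_A$. The map is {\em affine with log-slopes $\theta$} if it is affine on each $I_e$, with slope $\pm\exp\theta_e$.

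Outside a countable set, each point $x$ has a {\em trajectory} $(x_n)_{n\in\Z}$, defined by $T^nx\in I_{x_n}$. The {\em natural coding} $L(T)$ is the set of factors of trajectories. Equivalently, it is the set of words $w$ for which the open interval $I_w=\bigcap_jT^{-j}I_{w_j}$ is nonempty. A {\em grouped coding} is obtained by giving a common letter to consecutive intervals $I_e$, provided $T$ extends to a continuous monotone map on the interval they form.

We use two results of \cite{fhz}: $L(T)$ satisfies the $\F$-flipped order condition for the orders of $T$ (Proposition 8); and every language satisfying an $\F$-flipped order condition is $L(T)$ for some $\F$-flipped generalized $T$ (Theorem 19). The second is needed only for Theorem \ref{grouped}.

A nonzero finite measure $\mu$ on $X_L$ is {\em $\theta$-conformal} if $\mu(SB)=\int_B\exp\theta\,d\mu$ for all Borel sets $B$. For the link between such measures and affine maps in the minimal case, see \cite{bfkt}. The induction below follows the one used for invariant measures in \cite{fz} and \cite[Theorem 13]{fhz}.

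\begin{proposition}\label{conf}
Let $L$ satisfy an $\F$-flipped order condition, and let $\theta\in\R^\A$. Then $L$ is the natural coding of an $\F$-flipped affine interval exchange transformation with log-slopes $\theta$ if and only if $X_L$ carries a $\theta$-conformal measure of full support. In that case the transformation can be chosen with the orders of the given order condition.
\end{proposition}
\noindent{\bf Proof}\\
If $L=L(T)$, take the image of Lebesgue measure under the trajectory map.

Conversely, let $\mu$ be a $\theta$-conformal probability of full support. Put $m(w)=\mu[w]$, which is positive exactly when $w\in L$. We have
$$m(w)=\sum_bm(wb)=\sum_a e^{\theta_a}m(aw).$$
For the empty word, this shows that there is an $\F$-flipped affine $T$ with the given orders, log-slopes $\theta$, and $|I_e|=m(e)$. We prove by induction on the length that $|I_w|=m(w)$ for every word $w$ on $\A$. This gives $L(T)=L$.

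Assume this up to length $n+1$, and let $|w|=n$. If $w\notin L$, then $I_w$ and all the $I_{awb}$ are empty. Let $w\in L$. Up to finitely many points, $I_w$ is partitioned by the $TI_{aw}$, in the order $<_A$, and by the $I_{wb}$, in the order $<_{D,w}$. Moreover $TI_{awb}=TI_{aw}\cap I_{wb}$.

Now cut $I_w$ into consecutive pieces of lengths $e^{\theta_a}m(awb)$, where $(a,b)$ runs increasingly through the chain $E(w)$. The pieces with a given $a$ are consecutive, their total length is $e^{\theta_a}m(aw)=|TI_{aw}|$, and these groups come in the order $<_A$. So they make up $TI_{aw}$. In the same way the pieces with a given $b$, of total length $m(wb)$, make up $I_{wb}$. Hence $TI_{awb}$ is the piece labelled $(a,b)$ if $awb\in L$, and is empty otherwise. Thus $|I_{awb}|=m(awb)$. \qed\\

The existence of conformal measures for a general homeomorphism is studied by Christensen and Thomsen \cite{ct}. We need only the following case, for which we include a proof.

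\begin{lemma}\label{min}
A minimal set $M\subset X_L$ carries a $\theta$-conformal measure if and only if it carries an invariant probability $\nu$ with $\int\theta\,d\nu=0$.
\end{lemma}
\noindent{\bf Proof}\\
If $\mu$ is a conformal probability on $M$, then $\int\exp\theta^{(n)}d\mu=1$. So for each $n$, the function $\theta^{(n)}$ takes a value $\ge0$ and a value $\le0$ on $M$. Limits of the corresponding empirical measures are invariant probabilities giving $\theta$ an integral $\ge0$, resp. $\le0$. A convex combination of them is the required $\nu$.

A measure on $M$ is conformal if and only if it annihilates the space of functions $e^\theta\,\varphi\circ S-\varphi$, $\varphi\in C(M)$. If there is no such measure, then by the Hahn--Banach theorem this space contains a strictly positive function. For the corresponding $\varphi$, the shift maps the closed set $\{\varphi\ge0\}$ into $\{\varphi>0\}$. By minimality, $\varphi>0$ everywhere or $\varphi<0$ everywhere. In both cases $\theta+\log|\varphi\circ S|-\log|\varphi|$ has a constant strict sign, so $\nu$ cannot exist. \qed

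\subsection{Natural codings}
\begin{theorem}\label{slopes}
Let $L$ satisfy an $\F$-flipped order condition, and let $\theta\in\R^\A$. Then $L$ is the natural coding of an $\F$-flipped affine interval exchange transformation with log-slopes $\theta$ if and only if
\begin{itemize}
\item[(a)] $\Sigma^+(\theta,z)$ and $\Sigma^-(\theta,z)$ are finite for every non-recurrent $z\in X_L$, and
\item[(b)] every isolated component carries an invariant probability $\nu$ such that $\int\theta\,d\nu=0$.
\end{itemize}
The transformation can then be chosen with the orders of the given order condition.
\end{theorem}
\noindent{\bf Proof}\\
We use Proposition \ref{conf}. Let $\mu$ be conformal with full support. A non-recurrent $z$ is isolated, so it is an atom. The points $S^nz$ are distinct and have masses $\mu\{z\}\exp\theta^{(n)}(z)$, which gives (a). An isolated component is open and invariant, so $\mu$ restricts to a conformal measure on it, and Lemma \ref{min} gives (b).

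Conversely, choose one $z$ in each of the finitely many non-recurrent orbits, and take the measure $\sum_{n\in\Z}\exp(\theta^{(n)}(z))\,\delta_{S^nz}$. On each isolated component take the measure given by Lemma \ref{min}; by minimality its support is the whole component. The sum of all these measures is conformal. It has full support, because the other components lie in the closure of the non-recurrent orbits. \qed\\

When there is just one component and no non-recurrent sequence, we recover the known orthogonality condition of \cite[Proposition 2.3]{mmy}. Our main theorem says that (b) can always be arranged by changing $\theta$.

\begin{theorem}\label{main}
For a language $L$ on $\A$ and $\F\subset\A$, the following are equivalent:
\begin{itemize}
\item[(i)] $L$ is the natural coding of an $\F$-flipped affine interval exchange transformation;
\item[(ii)] $L$ satisfies an $\F$-flipped order condition, and there is $\theta\in\R^\A$ such that, for every non-recurrent $z\in X_L$,
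$$\sum_{n\ge0}\exp\Big(\sum_{j=0}^n\theta_{z_j}\Big)<\infty,\qquad
\sum_{n>0}\exp\Big(-\sum_{j=-n}^{-1}\theta_{z_j}\Big)<\infty;$$
\item[(iii)] $L$ satisfies an $\F$-flipped order condition, and for each mixed component $M$ there is a locally constant $f_M:X_L\to\R$ such that, for non-recurrent $z$, we have $\Sigma^+(f_M,z)<\infty$ whenever $\omega(z)=M$, and $\Sigma^-(f_M,z)<\infty$ whenever $\alpha(z)=M$.
\end{itemize}
In (i), the transformation can be chosen with the orders given in (ii) or (iii).
\end{theorem}
\noindent{\bf Proof}\\
By Theorem \ref{slopes}, (i) implies (ii). Taking $f_M=\theta$, (ii) implies (iii).

Assume (iii). For a component $M$ which is not mixed, let $f_M$ be the constant $-1$ if $M$ is attracting, $1$ if it is repelling, and $0$ if it is isolated. Choose disjoint clopen neighbourhoods $V_M$ of the components. Let $f$ be equal to $f_M$ on $V_M$, and to $0$ elsewhere.

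For non-recurrent $z$, the point $S^nz$ lies in $V_{\omega(z)}$ for all large $n$, and in $V_{\alpha(z)}$ for all large $-n$. So both series $\Sigma^\pm(f,z)$ converge. Also, $f$ vanishes on the isolated components. By Lemma \ref{cohom}, $f$ is cohomologous to some $\theta\in\R^\A$, and this $\theta$ satisfies (a) and (b) of Theorem \ref{slopes}. \qed

\subsection{Grouped codings}
The next statement is the ``if'' part of Question 3 of \cite{fhz}, each series being matched with the half of the sequence on which it depends.

\begin{theorem}\label{grouped}
Let $L$ satisfy an $\F$-flipped order condition. Suppose there is $\theta\in\R^\A$ such that, for every non-recurrent $z\in X_L$,
\begin{itemize}
\item $\Sigma^+(\theta,z)<\infty$ unless $z$ is ultimately periodic to the right,
\item $\Sigma^-(\theta,z)<\infty$ unless $z$ is ultimately periodic to the left.
\end{itemize}
Then $L$ is a grouped coding of an $\F$-flipped affine interval exchange transformation.
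\end{theorem}
\noindent{\bf Proof}\\
Write $L=L(T)$ with $T$ generalized. Non-recurrent sequences are isolated in $X_L$, so they are trajectories of points. We shall cut $T$ along finitely many periodic orbits, so as to remove the mixed periodic components.

Let $M$ be such a component. It is the orbit of a sequence $\cdots vvv\cdots$, and, doubling $v$ if necessary, we may assume that $G=T^{|v|}$ is increasing on $I_v$. Call a point of $I_v$ {\em entering} if its forward $G$-orbit stays in $I_v$ and its backward $G$-orbit does not. Call it {\em leaving} in the symmetric case. Both kinds exist, as $M$ is mixed. We claim that a fixed point $p\in I_v$ of $G$ separates the entering points from the leaving points.

Let $x$ be entering, say with $Gx>x$, and put $p=\lim_{n\to+\infty} G^nx$. There is no fixed point in $[x,p)$. There is none in $I_v$ to the left of $x$ either, since it would trap the backward orbit of $x$. So the points of $I_v$ to the left of $p$ have increasing forward orbits which stay in $I_v$, and none of them is leaving. Hence $p\in I_v$, $Gp=p$, and every leaving point $x'$ satisfies $x'>p$. For such a point $Gx'>x'$, as otherwise its forward orbit would stay in $[p,x']$. So the backward orbits of the points of $[p,x']$ stay in $I_v$. The forward orbit of a point to the right of $x'$ cannot stay in $I_v$, since it would trap that of $x'$. Thus all entering points are to the left of $p$, which proves the claim.

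Let $\Gamma$ be the finite union of the $T$-orbits of these points $p$, one for each mixed periodic component. Cut the intervals $I_e$ at the points of $\Gamma$. Let $\hat L$ be the new natural coding, which satisfies a flipped order condition, and let $\pi:X_{\hat L}\to X_L$ be the map which forgets the cuts.

We check that if $\hat z$ is non-recurrent, then so is $z=\pi\hat z$. The sequence $\hat z$ is the trajectory of a point $x$. Let $K_n$ be the interval of points whose $L$-coding agrees with $z$ at times $-n,\dots,n$. As $\Gamma$ is invariant, the $\hat L$-coding at these times is constant on each component of $K_n\setminus\Gamma$. If $K_n\cap\Gamma$ is empty for large $n$, the recurrence of $z$ would thus imply that of $\hat z$. Otherwise $K=\bigcap K_n$ meets $\Gamma$, so $z$ is periodic. A suitable power of $T$ is then an increasing bijection of $K$ fixing each point of $K\cap\Gamma$. It preserves each component of $K\setminus\Gamma$, so $\hat z$ is periodic, a contradiction.

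Now let $\hat M$ be a mixed component of $\hat L$. By the above, $M=\pi\hat M$ is a mixed component of $L$. Suppose $M$ is periodic, and take a point of $\hat M$ above $\cdots vvv\cdots$. Its letter of index $0$ codes an interval which contains both an entering point and a leaving point. This is impossible, since we have cut at $p$. So $M$ is not periodic, and $f_{\hat M}=\theta\circ\pi$ satisfies (iii) of Theorem \ref{main}.

Hence $\hat L$ is the natural coding of an affine map having the same orders and flips as the cut version of $T$. For this map the pieces of each $I_e$ are consecutive, and so are their images, in the order prescribed by the flip of $e$. Grouping them gives $L$. \qed\\

In the following cases the criteria are purely combinatorial.

\begin{corollary}
Let $L$ satisfy an $\F$-flipped order condition. If $L$ has no mixed component, it is a natural coding of an $\F$-flipped affine interval exchange transformation. If it has mixed components and they are all periodic, it is a grouped coding of such a transformation, but not a natural coding of any.
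\end{corollary}
\noindent{\bf Proof}\\
The first assertion is Theorem \ref{main}. For the second, define $f_M$ as in the proof of that theorem on the components which are not mixed, and put $f_M=0$ on the mixed ones. The resulting $\theta$ satisfies the hypothesis of Theorem \ref{grouped}. Finally, for a mixed component of period $v$, condition (ii) of Theorem \ref{main} would require both $\theta(v)<0$ and $\theta(v)>0$. \qed

\section{Counter-example and question}
\begin{theorem}\label{counter}
There is an aperiodic language $L$ on $17$ letters which is a grouped coding of an unflipped affine exchange of $19$ intervals, but for which no $\theta\in\R^\A$ makes the series of Theorem \ref{main} converge. In particular, $L$ is not the natural coding of any affine interval exchange transformation, with or without flips.
\end{theorem}

As $L$ is aperiodic, no sequence of $X_L$ is ultimately periodic on either side. So the condition of Theorem \ref{grouped} is not necessary. The proof occupies the next three subsections.

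\subsection{The language}
Let $t=\sqrt5-2$, so that $t^2+4t=1$, and let $y=(1-t)/4$, so that $-ty=y-t$. Put
$$J_a=(-t,y),\qquad J_b=(y,1-t),\qquad J_c=(1-t,1).$$
Let $Rx=x+t$ on $J_a\cup J_b$, and $Rx=x-1$ on $J_c$. This is the irrational rotation by $t$ of $\R/(1+t)\Z$. The intervals
$$-tJ_a=(y-t,t^2),\qquad -tJ_b=(t^2-t,y-t),\qquad -tJ_c=(-t,t^2-t)$$
have itineraries beginning with $abbbc$, $aabbc$ and $a$ respectively. At the end of these words, the point $-tx$ has been sent to $-tRx$.

On $Q=\{1,\dots,8\}$ consider the permutations
$$r=(1\,2\,3\,4)(5\,6\,7\,8),\qquad u=(1\,2\,6\,5)(3\,7\,8\,4),\qquad \iota=(3\,6)(4\,5).$$
They satisfy $r^4=\iota^2=\mathrm{id}$ and $\iota r=u\iota$. Define $U(x,q)=(Rx,rq)$ for $x\in J_a\cup J_b$, and $U(x,q)=(Rx,uq)$ for $x\in J_c$. With the eight sheets laid side by side, $U$ is a standard interval exchange transformation. We code $J_e\times\{q\}$ by the letter $e_q$, and call $q$ its {\em index}. By the above, the trajectory of $(-tx,\iota q)$ is the image of that of $(x,q)$ under the substitution
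\begin{align*}
\sigma(a_{\iota q})&=a_q\,b_{rq}\,b_{r^2q}\,b_{r^3q}\,c_q,\\
\sigma(b_{\iota q})&=a_q\,a_{rq}\,b_{r^2q}\,b_{r^3q}\,c_q,\\
\sigma(c_{\iota q})&=a_q.
\end{align*}

The orbit of $0$ under the rotation meets $1-t$ only at time $-2$, and $-t\equiv1$ only at time $-1$. It avoids $y\notin\Z+t\Z$. So we can define $z^+$ as the trajectory of $(0,1)$ at times $\ge0$, and $z^-$ as the trajectory of $(1-t,8)$ at times $<0$. When $x$ tends to $0$ from the right, resp. from the left, the trajectory of $(x,1)$ tends to
$$z^0=z^-c_8a_4\cdot z^+,\qquad\text{resp.}\qquad z^1=z^-b_8c_5\cdot z^+,$$
where the dot precedes the coordinate $0$. Hence $\sigma z^0=z^1$ and $\sigma z^1=z^0$. The word $z^+$ is fixed by $\sigma$ and begins with $a_1$. Iterating $\sigma$ on $a_1$, one sees that it contains all $24$ letters.

Let $\star$ be a new letter, and let $\hat L$ be the set of factors of
$$\hat z=z^-\star\cdot\, z^+.$$
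Let $L$ be obtained from $\hat L$ by identifying $a_q$ with $b_q$ for each $q$. It has $17$ letters. It is aperiodic, because $\star$ occurs only once in $\hat z$, and the two halves project to codings of an irrational rotation.

Give the letter $\star$ to the single point $(1-t,8)$, and let $U$ send this point to $(0,1)$. Then $\hat z$ codes an orbit of a map which is increasing on each of $25$ disjoint intervals, one of them reduced to a point, and their images are disjoint. Their positions define orders $<_D$ and $<_A$. Suppose two points $x,x'$ of the orbit have itineraries beginning with $w$, and are preceded by letters $e<_Ae'$. Then $x<x'$, hence $U^{|w|}x<U^{|w|}x'$. So $\hat L$ satisfies the unflipped order condition. In both orders, $b_q$ immediately follows $a_q$.

The set $X_{\hat L}$ is the union of $\omega(\hat z)$, $\alpha(\hat z)$ and the orbit of $\hat z$. By Lemma \ref{struct}, this is the only non-recurrent orbit, and there is no isolated component.

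\subsection{It is not a natural coding}
Suppose some vector $\theta$ makes both series converge for the image of $\hat z$ in $X_L$. We view $\theta$ as a function of the letters of $\hat L$, with $\theta(a_q)=\theta(b_q)$. Then $\theta$ tends to $-\infty$ along the prefixes of $z^+$, and to $+\infty$ along the suffixes of $z^-$.

The functions $\theta_n=\theta\circ\sigma^n$ also agree on $a_q$ and $b_q$. Put $\xi_n=\sum_{q\le4}\theta_n(a_q)$ and $\eta_n=\sum_{q\ge5}\theta_n(a_q)$. From the definition of $\sigma$,
\begin{equation}\label{rec}
\theta_{n+1}(a_q)-\theta_{n-1}(a_q)=
\begin{cases}\xi_n&\text{if }q\in\{1,2,5,6\},\\ \eta_n&\text{if }q\in\{3,4,7,8\}.\end{cases}
\end{equation}
Hence $\xi_{n+1}-\xi_{n-1}=2\xi_n+2\eta_n=\eta_{n+1}-\eta_{n-1}$, and $\xi_n-\eta_n$ is bounded. As $\sigma^n(a_1b_2b_3b_4)$ is a prefix of $z^+$, we have $\xi_n\to-\infty$, and so $\eta_n\to-\infty$. By \eqref{rec}, $\theta_{2n}(a_4)\to-\infty$. But $\sigma^{2n}(a_4)$ is a suffix of $z^-c_8a_4$, so $\theta_{2n}(a_4)\to+\infty$. This is a contradiction.

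\subsection{It is a grouped coding}
We define four functions on $Q$.
$$\begin{array}{c|rrrrrrrr}
q&1&2&3&4&5&6&7&8\\\hline
d&0&1&2&1&1&2&3&2\\
f&0&0&-1&0&1&0&0&0\\
g&0&0&0&1&0&-1&0&0\\
4\psi&0&-3&-3&-3&-3&-4&-4&-4
\end{array}$$
They satisfy
\begin{equation}\label{id}
d\circ\iota=d,\quad f\circ\iota=g,\quad g\circ r=-f,\quad \sum_{j=0}^3f(r^jq)=d(q)-d(uq).
\end{equation}
For real $\kappa$, put
\begin{align*}
\theta^\kappa(b_q)&=\kappa f(q)+\tfrac12\kappa^2\big(d(q)-d(rq)\big),\\
\theta^\kappa(a_q)&=\theta^\kappa(b_q)+g(q),\\
\theta^\kappa(c_q)&=(\kappa-\tfrac12)g(q)+f(q)+\tfrac12(\kappa-\tfrac12)^2\big(d(q)-d(uq)\big).
\end{align*}

\begin{lemma}\label{drift}
We have $\theta^\kappa\circ\sigma=\theta^{\kappa+1/2}$.
\end{lemma}
\noindent{\bf Proof}\\
By \eqref{id},
\begin{align*}
\theta^\kappa(\sigma b_{\iota q})&=\kappa\big(d(q)-d(uq)\big)+g(q)-f(q)+\theta^\kappa(c_q)\\
&=(\kappa+\tfrac12)g(q)+\tfrac12(\kappa+\tfrac12)^2\big(d(q)-d(uq)\big)=\theta^{\kappa+1/2}(b_{\iota q}).
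\end{align*}
Next, $\theta^\kappa(\sigma a_{\iota q})-\theta^\kappa(\sigma b_{\iota q})=-g(rq)=g(\iota q)$. Finally, $\theta^\kappa(\sigma c_{\iota q})=\theta^\kappa(a_q)=\theta^{\kappa+1/2}(c_{\iota q})$. \qed\\

As in \cite{bhm}, we estimate Birkhoff sums by desubstituting. Let $\kappa$ be a large constant, and put $\kappa_n=\kappa+n/2$ and $h(N)=(\theta^\kappa)^{(N)}(z^0)$ for $N\in\Z$.

The equality $z^0=\sigma^n(z^{n\bmod2})$ cuts $z^0$ into blocks $\sigma^n(e)$, which we call {\em $n$-blocks}. Let $C_n\subset\Z$ be the set of positions where they begin. Thus $\Z=C_0\supset C_1\supset\cdots\ni0$. The {\em ends} of an $n$-block are two consecutive points of $C_n$. For $p\in C_n$, let $q_n(p)$ be the index of the letter $e$ whose $n$-block begins at $p$. By Lemma \ref{drift}, $h$ increases by $\theta^{\kappa_n}(e)$ across this block. Also, $q_{n+1}=\iota q_n$ on $C_{n+1}$. For $p\in C_n$, put
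$$H_n(p)=h(p)+\tfrac12\kappa_n^2\,d(q_n(p))+\kappa_n\psi(q_n(p)).$$

\begin{lemma}\label{step}
If $\kappa$ is large enough, the following hold for all $n\ge0$.
\begin{itemize}
\item If $p\in C_{n+1}$ and $q_n(p)=1$, then $H_n(p)=H_{n+1}(p)$.
\item If $p\in C_{n+1}$ and $q_n(p)\ne1$, then $H_n(p)\le H_{n+1}(p)-\kappa_n/8$.
\item If $p\in C_n\setminus C_{n+1}$, then $H_n(p)\le H_{n+1}(p')-\kappa_n/8$ for one of the ends $p'$ of the $(n+1)$-block containing $p$.
\end{itemize}
\end{lemma}
\noindent{\bf Proof}\\
The first assertion holds because $d(1)=\psi(1)=0$ and $\iota1=1$. For the others, put
\begin{gather*}
P(q)=\tfrac12d(q)+\psi(\iota q),\qquad P'(q)=\tfrac12d(q)+g(q)+\psi(\iota uq),\\
B(q)=\max_{1\le j\le4}\Big(\psi(r^jq)+\sum_{i=0}^{j-1}f(r^iq)\Big).
\end{gather*}
Their values are
$$\begin{array}{c|rrrrrrrr}
q&1&2&3&4&5&6&7&8\\\hline
4P&0&-1&0&-1&-1&1&2&0\\
4P'&-3&-1&0&2&2&-3&2&1\\
4B&-3&-3&-4&0&1&0&0&0
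\end{array}$$
So $P-\psi\ge\frac12$ except at $q=1$, and $\max(P,P')-B\ge\frac14$ everywhere. Below, $O(1)$ is bounded independently of $\kappa$, $n$ and $p$.

Let $p\in C_{n+1}$ and $q=q_n(p)$. As $\kappa_{n+1}^2-\kappa_n^2=\kappa_n+\frac14$,
$$H_{n+1}(p)-H_n(p)=\kappa_n\big(P(q)-\psi(q)\big)+O(1).$$
This gives the second assertion.

Let $p\in C_n\setminus C_{n+1}$. The $(n+1)$-block containing $p$ is made of five $n$-blocks. Their ends $p_0<\dots<p_5$ have indices $q_n$ equal to $q,rq,r^2q,r^3q,q,uq$ for some $q$, and $p=p_j$ with $1\le j\le4$. Put $K=h(p_0)+\frac12\kappa_n^2d(q)$. The quadratic terms of $\theta^{\kappa_n}$ telescope, so
$$H_n(p_j)\le K+\kappa_nB(q)+O(1).$$
The value of $h(p_5)-h(p_0)$ is $\theta^{\kappa_{n+1}}(b_{\iota q})+O(1)$. Hence
$$H_{n+1}(p_0)=K+\kappa_nP(q)+O(1),\qquad H_{n+1}(p_5)=K+\kappa_nP'(q)+O(1).$$
This gives the third assertion. \qed\\

Fix such a $\kappa>0$. Let $p_n^-<0<p_n^+$ be the neighbours of $0$ in $C_n$. They tend to $\mp\infty$ respectively, and $|p_n^\pm|\le5^n$. The $n$-block to the right of $0$ is $\sigma^n(a_1)$, and the one to the left is $\sigma^n(a_4)$ or $\sigma^n(c_5)$. So $q_n(p_n^\pm)\in\{2,4,5\}$, and the definitions give
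$$H_n(0)=0,\qquad H_n(p_n^+)=-\tfrac34\kappa_n,\qquad H_n(p_n^-)\in\{-\tfrac34\kappa_n-1,\ -\tfrac14\kappa_n-\tfrac98\}.$$

Let $|N|\ge2$, and let $m$ be the largest integer with $N\notin[p_m^-,p_m^+]$. Starting from $N_0=N$, define $N_{n+1}\in C_{n+1}$ to be $N_n$ if $N_n\in C_{n+1}$, and the end given by Lemma \ref{step} otherwise. Then $H_n(N_n)$ is nondecreasing in $n$.

During its first $k$ steps, the sequence $(N_n)$ cannot pass from one side of a point of $C_k$ to the other. Therefore $N_m\ne0$, and both $N_m$ and $N_{m+1}$ lie in $[p_{m+1}^-,p_{m+1}^+]$. So $H_{m+1}(N_{m+1})\le0$. Moreover $N_m$ is not in the first case of Lemma \ref{step}, because the indices at $p_{m+1}^\pm$ differ from $1$. It follows that
$$H_0(N)\le H_m(N_m)\le-\kappa_m/8\le-m/16.$$
As $|N|\le5^{m+1}$ and $h-H_0$ is bounded, there is a constant $C$ with
$$h(N)\le C-\frac{\log|N|}{16\log5}\qquad(N\ne0).$$

Take $s>16\log5$, and let $\theta=s\theta^\kappa$, with $\theta(\star)=0$. Then $\sum_N\exp(sh(N))$ is finite. As $\hat z$ is obtained from $z^0$ by replacing $c_8a_4$ with $\star$, both series $\Sigma^\pm(\theta,\hat z)$ converge. By Theorem \ref{slopes}, $\hat L$ is the natural coding of an unflipped affine map with log-slopes $\theta$ and with the orders defined above. In this map $I_{a_q}$ and $I_{b_q}$ are adjacent, and so are their images, in the same order. Thus $L$ is a grouped coding of it. The slopes on $I_{a_q}$ and $I_{b_q}$ differ only for $q=4$ and $q=6$, so $19$ intervals are enough. This proves Theorem \ref{counter}. \qed

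\subsection{Number of break points}
By Theorem 22 of \cite{fhz}, a language is a grouped coding exactly when the series can be made to converge after some splitting of its letters. Theorem \ref{counter} shows that the splitting cannot be removed from this criterion, even for aperiodic languages. We do not know whether its size can be controlled.

\begin{question}
Is every grouped coding on $k$ letters obtained from an affine interval exchange transformation whose number of intervals is bounded in terms of $k$ alone?
\end{question}

\end{document}
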